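\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\Par{\operatorname{Par}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathcal{R}}

\title{A short proof of the explicit formula for Koornwinder moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Koornwinder moments $M^Z_\lambda$ of Corteel and Williams extend the partition function of the two-species asymmetric simple exclusion process. Cho, Kim, Kim, Lee, Liu, and Song recently obtained an explicit formula for these moments, using a $q$-Selberg integral evaluation and two transfers between families of orthogonal polynomials.

We derive this formula directly from the series defining the Askey--Wilson polynomials. The only tools are the terminating $q$-binomial theorem and the Cauchy--Binet formula. We also give short proofs of their two other main results: the generalized Rains' conjecture at $(\xi,q)=(1,0)$ and $(\xi,q)=(1,1)$, and the formula for the minimal denominator of $M^Z_\lambda$.
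\end{abstract}

\maketitle

\section{Introduction}

\subsection{The ASEP and Koornwinder moments}
The asymmetric simple exclusion process (ASEP) with open boundaries is a Markov chain of particles on a finite line, with boundary rates $\alpha,\beta,\gamma,\delta$ and asymmetry $q$. Uchiyama, Sasamoto, and Wadati \cite{USW} expressed its partition function through the Askey--Wilson polynomials. Corteel and Williams \cite{CW} then introduced a multivariate version of the Askey--Wilson moments, the Koornwinder moments $M^Z_\lambda$ at $t=q$, which also involve a fugacity $\xi$. For one-row partitions $\lambda$ these are the partition functions of the two-species ASEP.

Rains conjectured that the minimal numerator of $M^Z_\lambda$ has nonnegative integer coefficients \cite[Conjecture~4.4]{CW}. This is known for one-row partitions by Corteel, Mandelshtam, and Williams \cite{CMW}, and for one-column partitions by Cho, Kim, and Kim \cite{CKK}.

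For arbitrary $\lambda$, Cho, Kim, Kim, Lee, Liu, and Song \cite{CKKLLS} found an explicit formula for $M^Z_\lambda$. Their proof starts from a product formula of Corteel and Kim \cite{LHT} for multivariate little $q$-Jacobi moments, which rests on a $q$-Selberg integral. Two identities of Corteel, Jonnadula, Keating, and Kim \cite{CJKK} carry this product to the big $q$-Jacobi and then to the Askey--Wilson polynomials.

\subsection{Main results}
We give simpler proofs of the following results of \cite{CKKLLS}.
\begin{enumerate}
\item The explicit formulas for $M^{AW}_\lambda$ and $M^Z_\lambda$, for all partitions and with all parameters free (Theorem~\ref{thm:main}). This is the main theorem.
\item The positivity of the minimal numerator of $M^Z_{\lambda,\mu}$ at $(\xi,q)=(1,0)$ and $(\xi,q)=(1,1)$ (Theorems~\ref{thm:q0} and~\ref{thm:q1}).
\item The minimal denominator of $M^Z_\lambda$ (Theorem~\ref{thm:den}).
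\end{enumerate}
We do not prove new cases of Rains' conjecture.

The idea behind (1) is that $M_\lambda$ can be computed, up to a constant, from \emph{any} $n$ independent linear functionals that vanish on $P_n,P_{n+1},\dots$. We choose functionals whose values on the Newton basis form a geometric progression. The Schur polynomial in the formula then appears as the quotient of alternants that defines it. No integral, orthogonality relation, determinant evaluation, or formula for an individual mixed moment is needed.

Several ingredients come from earlier work. The use of the Newton basis together with the Cauchy--Binet formula is taken from \cite{CKKLLS}; in one variable, this basis was used for Askey--Wilson moments in \cite{CSSW,GITZ}. Testing a terminating series against a well-chosen basis is the classical way to prove its orthogonality, as in Askey and Wilson \cite{AW} and in Wilson's Gram determinants \cite{Wilson}; our functionals span the same space as the ones used there. The product \eqref{eq:ratio} below corresponds to the case $t=q$ of a Kadell-type formula of Rains \cite[Section~5]{Rains}, which we do not use. For $(\xi,q)=(1,0)$, our matrix factorization is a transfer-matrix form of the lattice found in \cite{CKKLLS}, and what we simplify is its verification.

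\subsection{Organization}
Section~\ref{sec:pre} contains the definitions, and Section~\ref{sec:main} the complete proof of the explicit formula. Section~\ref{sec:pos} treats the two special cases of the positivity conjecture. Section~\ref{sec:den} determines the minimal denominator.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic definitions}
For $n\ge1$, let $\Par_n$ be the set of integer sequences $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$. Put $|\lambda|=\sum_i\lambda_i$ and $\emptyset=(0,\dots,0)$. We identify $\lambda$ with its set of cells $(i,j)$, $1\le j\le\lambda_i$. The \emph{Schur polynomial} is
\[
 s_\lambda(x_1,\dots,x_n)=\det\bigl(x_j^{\lambda_i+n-i}\bigr)\big/\det\bigl(x_j^{n-i}\bigr).
\]
Here and below, $i$ and $j$ run from $1$ to $n$ in such determinants. We write $(z;q)_m=\prod_{r=0}^{m-1}(1-zq^r)$, and $(z_1,\dots,z_l;q)_m$ for the product of the $(z_i;q)_m$. The terminating $q$-binomial theorem \cite[(II.4)]{GR} states that
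\begin{equation}\label{eq:qbin}
 \sum_{m=0}^k\frac{(q^{-k};q)_m}{(q;q)_m}z^m=(zq^{-k};q)_k .
\end{equation}

A sequence $f=(f_0,f_1,\dots)$ determines the \emph{Newton basis} $(x|f)^m=(x-f_0)\cdots(x-f_{m-1})$. Since $x\,(x|f)^m=(x|f)^{m+1}+f_m(x|f)^m$, induction on $l$ gives
\begin{equation}\label{eq:newton}
 x^l=\sum_{m=0}^l h_{l-m}(f_0,\dots,f_m)\,(x|f)^m,
\end{equation}
where $h_r$ is the complete homogeneous symmetric polynomial. The minors of this unitriangular change of basis are
\[
 H_{\lambda,\mu}(f)=\det\bigl(h_{\lambda_i-\mu_j+j-i}(f_0,\dots,f_{\mu_j+n-j})\bigr).
\]
They vanish unless $\mu\subseteq\lambda$, are homogeneous of degree $|\lambda|-|\mu|$ in $f$, and satisfy $H_{\emptyset,\emptyset}(f)=1$.

\subsection{Askey--Wilson polynomials and their moments}
Let $a,b,c,d,q,\xi$ be indeterminates, and put $E=abcd$.

\begin{defn}[{\cite{AW}, \cite[Section~14.1]{KLS}}]
The \emph{Askey--Wilson polynomial} $P^{AW}_k(x;a,b,c,d|q)$ is the monic scalar multiple of
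\begin{equation}\label{eq:AW}
 \sum_{m=0}^k\frac{(q^{-k},Eq^{k-1};q)_m\,q^m}{(q,ab,ac,ad;q)_m}\prod_{r=0}^{m-1}(1-2aq^rx+a^2q^{2r}).
\end{equation}
With $C=2\sqrt\xi/(1-q)$, the \emph{rescaled Askey--Wilson polynomial} of \cite{CKKLLS} is
\begin{equation}\label{eq:PZ}
 P^Z_k(x)=C^kP^{AW}_k\Bigl(\frac xC-\frac{1+\xi}{2\sqrt\xi};\frac a{\sqrt\xi},b\sqrt\xi,\frac c{\sqrt\xi},d\sqrt\xi\,\Big|\,q\Bigr).
\end{equation}
\end{defn}

The ASEP parameters are related to $a,b,c,d$ by the following identities in $z$:
\begin{equation}\label{eq:param}
\begin{aligned}
 \alpha(1+az)(1+cz)&=\alpha+(1-q-\alpha+\gamma)z-\gamma z^2,\\
 \beta(1+bz)(1+dz)&=\beta+(1-q-\beta+\delta)z-\delta z^2.
\end{aligned}
\end{equation}

\begin{defn}
Let $P_0,P_1,\dots$ be monic polynomials with $\deg P_k=k$. Their \emph{mixed moments} $\sigma_{l,k}$ are given by $x^l=\sum_k\sigma_{l,k}P_k(x)$. For $\lambda,\mu\in\Par_n$, put
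\[
 M_{\lambda,\mu}=\det(\sigma_{\lambda_i+n-i,\,\mu_j+n-j}),\qquad M_\lambda=M_{\lambda,\emptyset}.
\]
A superscript $AW$ or $Z$ indicates the family. The $M^Z_\lambda$ are the \emph{Koornwinder moments}.
\end{defn}

Equivalently, by the Cauchy--Binet formula, $M_{\lambda,\mu}$ is the coefficient of $\det(P_{\mu_i+n-i}(x_j))/\det(x_j^{n-i})$ in $s_\lambda(x_1,\dots,x_n)$. Note that $M_\emptyset=1$.

\section{The explicit formula for Koornwinder moments}\label{sec:main}

Define the sequences $f$ and $\bar f$ by
\[
 f_r=\frac{aq^r+a^{-1}q^{-r}}2,\qquad \bar f_r=\frac{aq^r+\xi a^{-1}q^{-r}+1+\xi}{2\sqrt\xi}.
\]

\begin{thm}[{\cite[Theorems~4.12 and 4.15]{CKKLLS}}]\label{thm:main}
For every $\lambda\in\Par_n$,
\begin{align*}
 M^{AW}_\lambda&=\sum_{\mu\subseteq\lambda}(-2a)^{-|\mu|}H_{\lambda,\mu}(f)\,s_\mu(1,q,\dots,q^{n-1})\\
 &\qquad\times\prod_{i=1}^nq^{\binom{n-i}2-\binom{\mu_i+n-i}2}\frac{(abq^{n-i},acq^{n-i},adq^{n-i};q)_{\mu_i}}{(abcdq^{2n-i-1};q)_{\mu_i}},\\
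 M^Z_\lambda&=\Bigl(\frac{2\sqrt\xi}{1-q}\Bigr)^{|\lambda|}\sum_{\mu\subseteq\lambda}\Bigl(\frac{-2a}{\sqrt\xi}\Bigr)^{-|\mu|}H_{\lambda,\mu}(\bar f)\,s_\mu(1,q,\dots,q^{n-1})\\
 &\qquad\times\prod_{i=1}^nq^{\binom{n-i}2-\binom{\mu_i+n-i}2}\frac{(abq^{n-i},ac\xi^{-1}q^{n-i},adq^{n-i};q)_{\mu_i}}{(abcdq^{2n-i-1};q)_{\mu_i}}.
\end{align*}
\end{thm}

We treat the two families together. Since $1-2aq^rx+a^2q^{2r}=-2aq^r(x-f_r)$, the definitions \eqref{eq:AW} and \eqref{eq:PZ} say that $P_k(x)$ is a scalar multiple of
\begin{equation}\label{eq:shape}
 \sum_{m=0}^k\frac{(q^{-k},Eq^{k-1};q)_m\,q^m}{(q;q)_m}\cdot\frac{(x|g)^m}{w_m},
\end{equation}
where
\begin{align}
 g&=f,& w_m&=(-2a)^{-m}q^{-\binom m2}(ab,ac,ad;q)_m&&\text{for }P^{AW}_k,\label{eq:dataAW}\\
 g&=C\bar f,& w_m&=C^m(-2a/\sqrt\xi)^{-m}q^{-\binom m2}(ab,ac/\xi,ad;q)_m&&\text{for }P^Z_k.\label{eq:dataZ}
\end{align}
For $0\le j<n$, define a linear functional $L_j$ on polynomials in $x$ by
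\begin{equation}\label{eq:L}
 L_j\bigl((x|g)^m\bigr)=\frac{w_m}{(E;q)_{m+n-1}}\,q^{jm}\qquad(m\ge0).
\end{equation}

\begin{lem}\label{lem:kill}
If $0\le j<n\le k$, then $L_j(P_k)=0$.
\end{lem}

\begin{proof}
Splitting $(E;q)_{k+m-1}$ in two ways gives
\[
 (E;q)_{k-1}(Eq^{k-1};q)_m=(E;q)_{m+n-1}(Eq^{m+n-1};q)_{k-n}.
\]
Hence, by \eqref{eq:shape}, $L_j(P_k)$ is a scalar multiple of
\[
 \sum_{m=0}^k\frac{(q^{-k};q)_m}{(q;q)_m}\cdot q^{(j+1)m}(Eq^{m+n-1};q)_{k-n}.
\]
As a function of $m$, the factor after the dot is a linear combination of $q^m,q^{2m},\dots,q^{km}$, because $j+1+k-n\le k$. The sum is therefore zero, since \eqref{eq:qbin} vanishes at $z=q,q^2,\dots,q^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply $L_j$ to the two expansions of $x^l$, in the basis $P_k$ and in the Newton basis. By Lemma~\ref{lem:kill} and \eqref{eq:newton},
\[
 \sum_{k=0}^{n-1}\sigma_{l,k}\,L_j(P_k)=\sum_{m\ge0}h_{l-m}(g_0,\dots,g_m)\,L_j\bigl((x|g)^m\bigr).
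\]
Take the determinant with rows $l=\lambda_i+n-i$ and columns $L_{n-1},\dots,L_0$. The left side is a product of two square matrices, and on the right we use the Cauchy--Binet formula:
\[
 M_\lambda\,\det\bigl(L_{n-j}(P_{n-i})\bigr)=\sum_{\mu\subseteq\lambda}H_{\lambda,\mu}(g)\,W_\mu,
\]
where, by \eqref{eq:L},
\[
 W_\mu=\det\bigl((q^{n-j})^{\mu_i+n-i}\bigr)\prod_{i=1}^n\frac{w_{\mu_i+n-i}}{(E;q)_{\mu_i+2n-i-1}}.
\]
The case $\lambda=\emptyset$ shows that $\det(L_{n-j}(P_{n-i}))=W_\emptyset$, which is nonzero. Thus
\begin{equation}\label{eq:general}
 M_\lambda=\sum_{\mu\subseteq\lambda}H_{\lambda,\mu}(g)\,\frac{W_\mu}{W_\emptyset},
\end{equation}
and the definition of $s_\mu$ gives
\begin{equation}\label{eq:ratio}
 \frac{W_\mu}{W_\emptyset}=s_\mu(1,q,\dots,q^{n-1})\prod_{i=1}^n\frac{w_{\mu_i+n-i}}{w_{n-i}\,(Eq^{2n-i-1};q)_{\mu_i}}.
\end{equation}
Inserting \eqref{eq:dataAW} yields the first formula. Inserting \eqref{eq:dataZ} and $H_{\lambda,\mu}(C\bar f)=C^{|\lambda|-|\mu|}H_{\lambda,\mu}(\bar f)$ yields the second.
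\end{proof}

\section{Positivity in two special cases}\label{sec:pos}

From now on, the independent variables are $\xi,\alpha,\beta,\gamma,\delta,q$. Put
\[
 \Delta_i=\alpha\beta-q^i\gamma\delta=\alpha\beta(1-Eq^i),\qquad \Delta=\Delta_0,\qquad S=\alpha+\beta+\gamma+\delta .
\]
Call a polynomial \emph{positive} if its coefficients are nonnegative integers, and call a matrix \emph{totally positive} if all its minors are positive. By the Cauchy--Binet formula, a product of totally positive matrices is totally positive.

The \emph{minimal denominator} of $M^Z_{\lambda,\mu}$ is the product $D$ of factors $\Delta_i$, of least degree, for which $DM^Z_{\lambda,\mu}$ is a polynomial. This polynomial is the \emph{minimal numerator}. After specializing $\xi$ and $q$, we use the same definitions with the specialized factors $\Delta_i$. Note that $\Delta$ divides no nonzero positive polynomial, since it vanishes when all variables equal $1$.

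\subsection{The recurrence coefficients}
Let $e_i$ be the elementary symmetric polynomials in $a,b,c,d$, so that $e_4=E$. The Askey--Wilson recurrence \cite{AW} is $P^{AW}_{m+1}=(x-B_m/2)P^{AW}_m-(\Lambda_m/4)P^{AW}_{m-1}$, where
\begin{align*}
 B_m&=\frac{q^{m-1}\bigl((1+Eq^{2m-1})(qe_1+e_3)-q^{m-1}(1+q)(Ee_1+qe_3)\bigr)}{(1-Eq^{2m-2})(1-Eq^{2m})},\\
 \Lambda_m&=\frac{(1-q^m)(1-Eq^{m-2})\prod_{p\in\{ab,ac,ad,bc,bd,cd\}}(1-pq^{m-1})}{(1-Eq^{2m-3})(1-Eq^{2m-2})^2(1-Eq^{2m-1})}.
\end{align*}
The negative powers of $q$ cancel: $B_0=(e_1-e_3)/(1-E)$, and $1-E/q$ drops out of $\Lambda_1$. Denoting the change of parameters in \eqref{eq:PZ} by a prime, we get
\begin{equation}\label{eq:rec}
 P^Z_{m+1}=\Bigl(x-\frac{\sqrt\xi B'_m+1+\xi}{1-q}\Bigr)P^Z_m-\frac{\xi\Lambda'_m}{(1-q)^2}P^Z_{m-1}.
\end{equation}
In particular, $P^Z_m$ is invariant under $a\leftrightarrow c$ and under $b\leftrightarrow d$, so either labeling of the roots in \eqref{eq:param} may be used. The next lemma shows that minimal denominators exist and that we may set $q=0$ or $q=1$.

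\begin{lem}\label{lem:ring}
The coefficients of $P^Z_m$, and hence all $M^Z_{\lambda,\mu}$, lie in
\[
 \RR=\QQ[\xi,\alpha,\beta,\gamma,\delta,q][\Delta_0^{-1},\Delta_1^{-1},\dots].
\]
\end{lem}

\begin{proof}
Put $\epsilon_1=\sqrt\xi e_1'=a+c+\xi(b+d)$ and $\epsilon_3=\sqrt\xi e_3'=ac(b+d)+\xi bd(a+c)$. By \eqref{eq:param}, $\alpha\beta\epsilon_1$ and $\alpha\beta\epsilon_3$ are polynomials, so $\sqrt\xi B'_m\in\RR$. Also
\[
 \rho_r=(\alpha\beta)^2(1-abq^r)(1-adq^r)(1-bcq^r)(1-cdq^r)
\]
is a polynomial, because the product is symmetric in $a,c$ and in $b,d$, and quadratic in each. Hence
\[
 \xi\Lambda'_m=\frac{(1-q^m)\,\rho_{m-1}\,\Delta_{m-2}\,(\xi\alpha+\gamma q^{m-1})(\beta+\xi\delta q^{m-1})}{\Delta_{2m-3}\Delta_{2m-2}^2\Delta_{2m-1}}\in\RR .
\]
At $q=1$ we may take $a=b=-1$ in \eqref{eq:param}. Then $\rho_r=0$ and $\sqrt\xi B'_m=(\epsilon_1-\epsilon_3)/(1-E)=-1-\xi$. So the powers of $1-q$ in \eqref{eq:rec} cancel. Finally, $(\sigma^Z_{l,k})$ is the inverse of the unitriangular matrix of coefficients.
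\end{proof}

\subsection{The case $(\xi,q)=(1,0)$}
In this subsection $(\xi,q)=(1,0)$, so that $\Delta_i=\alpha\beta$ for $i\ge1$. Put $\widetilde P_m(x)=(-1)^mP^Z_m(-x)$ and
\[
 G_1(z)=(\alpha+z)(1+z)+\gamma z,\qquad G_2(z)=(\beta+z)(1+z)+\delta z.
\]
We write $[z^m]F$ for the coefficient of $z^m$ in $F$.

\begin{lem}\label{lem:coeff}
We have $\Delta\widetilde P_1=S+\Delta x$, and for $m\ge2$,
\[
 \alpha\beta\widetilde P_m=S+m-1+\sum_{k\ge1}x^k\,[z^m]\,z^k(1+z)^{m+k-3}G_1(z)G_2(z).
\]
\end{lem}

\begin{proof}
With $y=x+2$, the recurrence \eqref{eq:rec} reads $\widetilde P_{m+1}=(y+B_m)\widetilde P_m-\Lambda_m\widetilde P_{m-1}$. At $q=0$,
\[
 B_0=\frac{e_1-e_3}{1-E},\qquad B_1=e_1-B_0,\qquad \Lambda_1=B_0B_1+1-e_2+E,\qquad \Lambda_2=1-E,
\]
while $B_m=0$ and $\Lambda_{m+1}=1$ for $m\ge2$. The value of $\Lambda_1$ comes from the identity
\[
 (1-ab)(1-ac)(1-ad)(1-bc)(1-bd)(1-cd)=(e_1-e_3)(e_3-Ee_1)+(1-E)^2(1-e_2+E).
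\]

Define the Chebyshev polynomials $U_m$, $m\in\mathbb Z$, by $U_{m+1}=yU_m-U_{m-1}$, $U_{-1}=0$, $U_0=1$. Let $V_m=\sum_{i=0}^4e_iU_{m-i}$. Then
\[
 V_1=(1-E)y+e_1-e_3=(1-E)\widetilde P_1,\qquad V_2=y^2+e_1y-1+e_2-E=\widetilde P_2.
\]
Since $V_{m+1}=yV_m-V_{m-1}$, it follows that $\widetilde P_m=V_m$ for all $m\ge2$. (This is the classical Bernstein--Szeg\H o form of the Askey--Wilson polynomials at $q=0$.)

The constant term of $U_m$ as a polynomial in $x$ is $m+1$. By \eqref{eq:param}, the polynomial $\alpha\beta\sum_ie_iz^i$ has value $1$ and derivative $2-S$ at $z=1$. So the constant term of $\alpha\beta V_m$ is $S+m-1$. For $k\ge1$ and $m\ge-2$, the standard expansion of $U_m$ is
\[
 [x^k]U_m=\binom{m+k+1}{2k+1}=[z^m]\,z^k(1+z)^{m+k+1}.
\]
The remaining coefficients follow, because \eqref{eq:param} gives $\alpha\beta\sum_ie_iz^i(1+z)^{4-i}=G_1(z)G_2(z)$.
\end{proof}

We identify a linear operator on power series in $z$ with the matrix whose column $k\ge0$ lists the coefficients of the image of $z^k$.

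\begin{lem}\label{lem:strip}
If all $s_k,t_k,r_k$ are positive polynomials, then the operators
\[
 z^k\mapsto z^k(s_k+t_kz)\qquad\text{and}\qquad z^k\mapsto z^k\bigl((s_k+t_kz)(1+z)+r_kz\bigr)
\]
are totally positive.
\end{lem}

\begin{proof}
For $k\ge0$, draw edges from $(0,2k)$ to $(1,2k-1)$, $(1,2k+1)$, and $(2,2k)$, with weights $s_k$, $t_k$, and $r_k$. Draw edges of weight $1$ from $(1,2k-1)$ to $(2,2k-2)$ and $(2,2k)$. This network is planar. The $(m,k)$ entries of the two matrices count weighted paths from $(0,2k)$ to $(1,2m-1)$ and to $(2,2m-2)$, respectively. Now apply the Lindstr\"om--Gessel--Viennot lemma \cite{GV}.
\end{proof}

Let $T_i$ be the operator that fixes $z^k$ for $k<i$ and multiplies it by $1+z$ for $k\ge i$. Let $X$ and $Y$ multiply $z^k$ by $G_1(z)$ and $G_2(z)$, respectively, for $k\ge1$, and let
\[
 X(1)=1+z,\qquad Y(1)=(\alpha+\gamma)z(1+z)+\delta z.
\]
Lemma~\ref{lem:strip} applies to all these operators, so
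\[
 K=(\cdots T_4T_3T_2)\;YX\;(T_2T_3T_4\cdots)
\]
is totally positive. The infinite products cause no difficulty, as all factors are lower triangular and $T_i$ agrees with the identity in rows $0,\dots,i$.

\begin{lem}\label{lem:K}
For $m\ge2$, row $m$ of $K$ lists the coefficients of $\alpha\beta\widetilde P_m$. Row $1$ is $(S,\alpha\beta,0,0,\dots)$.
\end{lem}

\begin{proof}
The product $T_2T_3\cdots$ fixes $1$ and sends $z^k$ to $z^k(1+z)^{k-1}$ for $k\ge1$. Applying $YX$, we obtain
\[
 Y(1+z)=z(1+z)(S+z)\quad(k=0),\qquad z^k(1+z)^{k-1}G_1(z)G_2(z)\quad(k\ge1).
\]
Next, $T_i$ adds the coefficient of $z^{m-1}$ to that of $z^m$ for each $m>i$. So $\cdots T_3T_2$ preserves $[z^1]F$ and replaces $[z^m]F$ by $[z^m](1+z)^{m-2}F$ for $m\ge2$. Since $[z^m]z(1+z)^{m-1}(S+z)=S+m-1$, the claim follows from Lemma~\ref{lem:coeff}.
\end{proof}

\begin{thm}[{\cite[Theorem~6.2]{CKKLLS}}]\label{thm:q0}
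At $(\xi,q)=(1,0)$, the minimal numerator of $M^Z_{\lambda,\mu}$ is positive for all $\lambda,\mu\in\Par_n$.
\end{thm}

\begin{proof}
Let $N=([x^k]\widetilde P_m)_{m,k\ge0}$. This matrix is lower unitriangular, with inverse $((-1)^{l-k}\sigma^Z_{l,k})$. By Jacobi's complementary minor identity, applied to a large finite truncation, $M^Z_{\lambda,\mu}$ equals a minor $[N]_{I,J}$ with row set $I$ and column set $J$.

If $\min I<\min J$, this minor is zero. If $\min I=\min J$, its first row is $(1,0,\dots,0)$, and we may delete the first row and column. An empty minor is $1$, so we may assume $\min I>\min J$. In particular, $0\notin I$. If also $1\notin I$, then Lemma~\ref{lem:K} gives
\[
 (\alpha\beta)^{|I|}[N]_{I,J}=[K]_{I,J}.
\]
If $1\in I$, then $0\in J$. Row $1$ of $\Delta N$ is row $1$ of $K$ with $\gamma\delta$ subtracted in column $1$. When $1\in J$, this entry is in position $(1,2)$ of the minor, so its cofactor carries a minus sign. Hence
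\[
 \Delta(\alpha\beta)^{|I|-1}[N]_{I,J}=[K]_{I,J}+\gamma\delta\,[K]_{I\setminus\{1\},J\setminus\{1\}},
\]
where the last term is omitted if $1\notin J$.

In both cases the right side is positive. If it is nonzero, then $\Delta$ does not divide it, so the minimal numerator is its quotient by a power of $\alpha\beta$. This quotient is again positive.
\end{proof}

Concatenating the networks of Lemma~\ref{lem:strip} expresses these numerators as sums over non-intersecting paths.

\subsection{The case $(\xi,q)=(1,1)$}
Put $\Pi=(\alpha+\gamma)(\beta+\delta)$. Recall that $M_{\lambda,\mu}=0$ unless $\mu\subseteq\lambda$.

\begin{thm}[{\cite[Section~5.2 and Theorem~6.3]{CKKLLS}}]\label{thm:q1}
At $(\xi,q)=(1,1)$, for $\mu\subseteq\lambda$ in $\Par_n$,
\begin{equation}\label{eq:q1}
 \Delta^{|\lambda|-|\mu|}M^Z_{\lambda,\mu}=\det\left(\binom{\lambda_i+n-i}{\mu_j+n-j}\right)\prod_{(i,j)\in\lambda/\mu}\bigl(S+(n-1+j-i)\Pi\bigr).
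\end{equation}
This polynomial is positive, and it is the minimal numerator.
\end{thm}

\begin{proof}
Set $\xi=1$ and fix real $\alpha,\beta,\gamma,\delta>0$ with $\Delta\ne0$. We let $q\to1$ in \eqref{eq:shape}, labeling the roots so that $a,b\to-1$, $c\to\gamma/\alpha$, and $d\to\delta/\beta$. Setting $z=1$ in \eqref{eq:param} shows that
\[
 \frac{1+a}{1-q}\to\frac1{\alpha+\gamma},\qquad \frac{1+b}{1-q}\to\frac1{\beta+\delta},\qquad\text{hence}\qquad \frac{1-abq^r}{1-q}\to\frac S\Pi+r.
\]
Therefore the data \eqref{eq:dataZ} satisfy
\[
 g_r=\frac{(1+aq^r)^2}{aq^r(1-q)}\to0,\qquad
 \frac{w_{r+1}}{w_r}=\frac{(1-abq^r)(1-acq^r)(1-adq^r)}{-aq^r(1-q)}\to\frac{S+r\Pi}{\alpha\beta}.
\]
Let $F_m=\prod_{r=0}^{m-1}\bigl((S+r\Pi)/\Delta\bigr)$. Then \eqref{eq:shape} tends to $\sum_m(-1)^m\binom km x^m/F_m$. So at $q=1$,
\[
 \frac{P^Z_k(x)}{F_k}=\sum_{m}(-1)^{k-m}\binom km\frac{x^m}{F_m},
\]
and binomial inversion gives $\sigma^Z_{l,k}=\binom lk F_l/F_k$. Extracting the row and column factors from the determinant proves \eqref{eq:q1}.

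The Pascal matrix $\bigl(\binom lk\bigr)$ equals $\cdots T_2T_1T_0$, so it is totally positive. Thus \eqref{eq:q1} is positive, and no factor $\Delta$ can be cancelled from it.
\end{proof}

\begin{remark}
By \cite[Proposition~1.2]{CK}, the binomial determinant in \eqref{eq:q1} counts the $n$-lecture hall tableaux of shape $\lambda/\mu$ with bound $1$. This is the source of the tableau model in \cite{CKKLLS}.
\end{remark}

\section{The minimal denominator}\label{sec:den}

We return to general $\xi$ and $q$.

\begin{thm}[{\cite[Proposition~6.4]{CKKLLS}}]\label{thm:den}
For $\lambda\in\Par_n$, the minimal denominator of $M^Z_\lambda$ is
\[
 D_\lambda=\prod_{(i,j)\in\lambda}\bigl(\alpha\beta-q^{2n-2-i+j}\gamma\delta\bigr).
\]
\end{thm}

\begin{proof}
Let $\RR'=\QQ[\xi^{\pm1},\alpha^{\pm1},\beta^{\pm1},\gamma^{\pm1},\delta,q^{\pm1},(1-q)^{-1}]$. By \eqref{eq:param}, the elements $a,b,c,d$ and $a^{-1}=-\alpha c/\gamma$ are integral over $\RR'$. So are the $g_r$ and the ratios $w_{r+1}/w_r$ from \eqref{eq:dataZ}, in which $\sqrt\xi$ cancels. The remaining denominator in \eqref{eq:ratio} is
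\[
 \prod_{i=1}^n(Eq^{2n-i-1};q)_{\mu_i}=(\alpha\beta)^{-|\mu|}D_\mu,
\]
and $D_\mu$ divides $D_\lambda$ when $\mu\subseteq\lambda$. Hence \eqref{eq:general} shows that $D_\lambda M^Z_\lambda$ is integral over $\RR'$. By Lemma~\ref{lem:ring} it belongs to $\RR$, and it belongs to $\RR'$ because $\RR'$ is integrally closed. No $\Delta_i$ shares a factor with $\xi\alpha\beta\gamma q(1-q)$, so $D_\lambda M^Z_\lambda$ is a polynomial.

At $(\xi,q)=(1,1)$ this polynomial becomes \eqref{eq:q1} with $\mu=\emptyset$. In that case the binomial determinant is the Vandermonde quotient $\prod_{i<j}(\lambda_i-\lambda_j+j-i)/(j-i)>0$. So $D_\lambda M^Z_\lambda$ is nonzero when all six variables equal $1$. Every $\Delta_i$ vanishes at that point, so none of them divides $D_\lambda M^Z_\lambda$.
\end{proof}

\end{document}
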